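\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Short proofs of Sato's theorems on \\ almost order zero maps and decomposition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive from Stinespring's theorem the two main results of Y. Sato on 2-positive maps. The characterization of almost order zero is obtained with an explicit estimate. The characterization of decomposition rank is obtained for arbitrary \Cs s, with downward maps that are merely positive, and without Connes' theorem or any lifting theorem.
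\end{abstract}

\section{Introduction}

In \cite{Sato}, Y. Sato proved two theorems which allow 2-positivity to take the place of complete positivity in the theory of order zero maps. Here a positive map has {\it order zero} if it sends orthogonal positive elements to orthogonal elements. The structure of completely positive maps of this kind was determined by W. Winter and J. Zacharias \cite{WZ}, and the 2-positive ones already appear in the work of L. T. Gardner \cite{Gar} as the maps preserving absolute values. This note gives short proofs of both of Sato's theorems, each in a stronger form.

The first is an order zero analogue of M. Choi's theorem on multiplicative domains \cite{Choi}. The following estimate gives \cite[Theorem 1.1]{Sato} with $\delta=(\varepsilon/2)^4$.

\begin{theorem}\label{First}
Let $\varphi:A\to B$ be a 2-positive contraction between \Cs s, let $(h_\lambda)$ be an approximate unit of $A$, and let $h_\varphi\in B^{**}$ be the weak*-limit of $\varphi(h_\lambda)$. Then every positive contraction $a\in A$ satisfies
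\[
\sup_{b\in A,\ \|b\|\leq1}\|\varphi(a)\varphi(b)-h_\varphi\varphi(ab)\|
\leq 2\Big(\limsup_\lambda\|\varphi(a)^2-\varphi(a^2)\varphi(h_\lambda)\|\Big)^{1/4}.
\]
In particular, if $A$ is unital, any 2-positive map $\varphi:A\to B$ with $\varphi(a)^2=\varphi(a^2)\varphi(1)$ for all $a\geq0$ has order zero.
\end{theorem}

The proof in \cite{Sato} uses a Schwarz inequality with generalized inverses, a Hahn--Banach argument to change the approximate unit, two spectral cut-offs, and a reduction to separable algebras. We instead write $\varphi(a)\varphi(b)-h_\varphi\varphi(ab)$ as $T^*W$ with $W$ a contraction, and compute $T^*T$.

The second theorem concerns the decomposition rank of E. Kirchberg and W. Winter \cite{KW} (Definition \ref{DefDr}). For unital separable $A$ and 2-positive $\psi$, it is \cite[Theorem 1.2]{Sato}.

\begin{theorem}\label{Second}
A \Cs{} $A$ has decomposition rank at most $d$ if and only if the following holds. For every finite set $G$ of contractions in $A$ and every $\varepsilon>0$, there are a finite dimensional \Cs{} $F=F_0\oplus\dots\oplus F_d$, a 2-positive contraction $\psi:A\to F$, and a contraction $\varphi:F\to A$ which is 2-positive and of order zero on each $F_i$, such that
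\[
\|\varphi(\psi(x))-x\|<\varepsilon\qquad(x\in G).
\]
The equivalence remains true if $\psi$ is only required to be a positive contraction.
\end{theorem}

Sato first shows that $A$ is nuclear, by means of a one-way approximation property \cite[Theorem 5.1]{Sato} whose proof uses Connes' theorem \cite{Con}. He then obtains completely positive downward maps from the Choi--Effros lifting theorem \cite{CE1}. We avoid both steps by writing down a replacement for $\psi$: for each matrix summand of $F$, with unit $e$, we compress $A$ to a subspace of the top eigenspace of $\varphi(e)$.

We end the introduction with our conventions and the standard facts on which the proofs rest. All maps are linear, approximate units consist of positive contractions, and $[x,y]=xy-yx$.
\begin{itemize}
\item[(S)] {\it Stinespring's theorems} \cite{Sti}. A positive map on a commutative \Cs{} is completely positive. A completely positive map $\Psi$ from a unital \Cs{} to $B(\cH)$ has the form $U^*\pi(\,\cdot\,)U$ for a unital representation $\pi$, and $\|\Psi\|=\|U\|^2=\|\Psi(1)\|$.
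\item[(K)] {\it Kadison's inequality} \cite{Kad}. A positive contraction $\psi$ satisfies $\psi(x)^2\leq\psi(x^2)$ for self-adjoint $x$. No unit is needed, as one sees by applying (S) to $\psi^{**}$ on $\mathrm{C}^*(1,x)$.
\item[(E)] In the universal representation of a \Cs{}, every nonzero positive element $s$ has $\|s\|$ as an eigenvalue. An eigenvector is the GNS vector of a state $\omega$ with $\omega(s)=\|s\|$.
\end{itemize}

\section{Proof of Theorem \ref{First} and an application}

The use of $2\times2$ matrices to study multiplicative domains of 2-positive maps goes back to Choi \cite{Choi}, and is also the starting point of \cite{Sato}. In the next lemma they provide a dilation which is sufficient for one pair $a$, $b$.

\begin{lemma}\label{Dilation}
Let $A$ be unital, $\varphi:A\to B$ a 2-positive contraction, and $a\in A$ self-adjoint. Set
\[
h=\varphi(1),\qquad p=\varphi(a),\qquad D=\varphi(a^2)h-p^2.
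\]
Then $S=hD+p[h,p]$ is positive, and $\|\varphi(a)\varphi(b)-h\varphi(ab)\|^2\leq\|S\|$ for every contraction $b\in A$.
\end{lemma}

\begin{proof}
Represent $B$ faithfully on $\cH$ and fix a contraction $b\in A$. By 2-positivity, the map
\[
c\longmapsto
\begin{bmatrix}\varphi(c)&\varphi(cb)\\ \varphi(b^*c)&\varphi(b^*cb)\end{bmatrix}
=(\varphi\otimes\id_{M_2})\left(\begin{bmatrix}1\\ b^*\end{bmatrix}c\begin{bmatrix}1&b\end{bmatrix}\right)
\]
from $A$ to $B(\cH\oplus\cH)$ is positive. By (S), its restriction to the commutative algebra $\mathrm{C}^*(1,a)$ has the form $U^*\pi(\,\cdot\,)U$. Writing $U=\begin{bmatrix}V&W\end{bmatrix}$, we have
\[
V^*\pi(c)V=\varphi(c),\qquad V^*\pi(c)W=\varphi(cb)\qquad(c\in\mathrm{C}^*(1,a)),
\]
and $W^*W=\varphi(b^*b)\leq1$. The operator $T=Vp-\pi(a)Vh$ therefore satisfies
\begin{align*}
T^*W&=p\varphi(b)-h\varphi(ab),\\
T^*T&=php-p^2h-hp^2+h\varphi(a^2)h=S.
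\end{align*}
Hence $S\geq0$ and $\|T^*W\|^2\leq\|T\|^2=\|S\|$.
\end{proof}

It remains to see that $S$ is small when $D$ is.

\begin{lemma}\label{Estimate}
Let $h$, $p$ be positive contractions and $D$ an element of norm at most $2$ in a \Cs{}. If $S=hD+p[h,p]$ is positive, then $\|S\|^2\leq6\|D\|$.
\end{lemma}

\begin{proof}
Put $\sigma=\|S\|\leq4$ and $\delta=\|D\|$. We may assume $\sigma>0$, and by (E) we take a unit vector $\xi$ with $S\xi=\sigma\xi$. The element $Sp-hDp=p[h,p]p$ is skew-adjoint and $p^2\leq p$, so
\[
\sigma\|p\xi\|^2\leq\sigma\langle p\xi,\xi\rangle=\Real\langle Sp\xi,\xi\rangle
=\Real\langle hDp\xi,\xi\rangle\leq\delta\|p\xi\|.
\]
Thus $\sigma\|p\xi\|\leq\delta$. We also have
\[
\sigma=\langle hD\xi,\xi\rangle+\langle[h,p]\xi,p\xi\rangle\leq\delta+2\|p\xi\|.
\]
Multiplying by $\sigma$ gives $\sigma^2\leq\sigma\delta+2\delta\leq6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{First}]
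The second adjoint $\varphi^{**}:A^{**}\to B^{**}$ is a weak*-continuous contraction. It is 2-positive because $\varphi^{**}\otimes\id_{M_2}=(\varphi\otimes\id_{M_2})^{**}$. Since $h_\lambda\to1$ weak* in $A^{**}$, we have $h_\varphi=\varphi^{**}(1)$. The norm is weak* lower semicontinuous, so $D=\varphi(a^2)h_\varphi-\varphi(a)^2$ satisfies
\[
\|D\|\leq\limsup_\lambda\|\varphi(a)^2-\varphi(a^2)\varphi(h_\lambda)\|\leq 2.
\]
Lemma \ref{Dilation} for $\varphi^{**}$ and Lemma \ref{Estimate} now give, for every contraction $b\in A$,
\[
\|\varphi(a)\varphi(b)-h_\varphi\varphi(ab)\|\leq(6\|D\|)^{1/4}\leq2\|D\|^{1/4}.
\]
For the last assertion, rescale $\varphi$ to be contractive and take $h_\lambda=1$. Then $\varphi(a)\varphi(b)=\varphi(1)\varphi(ab)$ for all $a,b\geq0$, and this vanishes when $ab=0$.
\end{proof}

We shall need the following known consequence (see \cite[Corollaries 3.6 and 3.7]{Sato}, and compare \cite{Gar,WZ}), only for finite dimensional domains.

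\begin{corollary}\label{CP}
Let $F$ be a finite dimensional \Cs{}, $\varphi:F\to B$ a 2-positive order zero contraction, and $h=\varphi(1)$. Then $\varphi$ is completely positive, $h$ commutes with $\varphi(F)$, and
\begin{equation}\label{product}
\varphi(x)\varphi(y)=h\varphi(xy)\qquad(x,y\in F).
\end{equation}
\end{corollary}

\begin{proof}
If $x$ is a projection, then $\varphi(x)\varphi(1-x)=0$, that is, $\varphi(x)^2=\varphi(x^2)h$. So Theorem \ref{First} gives \eqref{product} for such $x$, and projections span $F$. Taking $y=1$ shows that $h$ commutes with $\varphi(F)$.

For $r>0$ the map $\varphi_r=(h+r)^{-1}h\varphi(\,\cdot\,)$ is completely positive, since by \eqref{product}
\[
\big[\varphi_r(x_i^*x_j)\big]_{i,j}=\big[\varphi(x_i)^*(h+r)^{-1}\varphi(x_j)\big]_{i,j}\geq0
\qquad(x_1,\dots,x_n\in F).
\]
For $0\leq x\leq1$ we have $0\leq\varphi(x)-\varphi_r(x)\leq r(h+r)^{-1}h\leq r$. Hence $\varphi=\lim_{r\to0}\varphi_r$ is completely positive.
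\end{proof}

\section{Construction of the downward map}

A nonzero completely positive order zero map on $M_k$ can be compressed to a multiple of the identity map. This is well known: it can be read off from Winter's description of these maps \cite{Win}, and related statements for complete order embeddings are in \cite[Section 7]{CE2} and \cite[Section 1]{CW}. Our observation is that the same compression, applied to all of $A$, can serve as the downward map.

\begin{lemma}\label{Block}
For a 2-positive order zero contraction $\varphi:M_k\to A$, there is a completely positive contraction $\theta:A\to M_k$ such that
\[
\|\varphi(\theta(x)-y)\|\leq\|\varphi(1)x-\varphi(y)\|\qquad(x\in A,\ y\in M_k).
\]
\end{lemma}

\begin{proof}
If $\varphi=0$, take $\theta=0$. Otherwise put $h=\varphi(1)$ and $t=\|h\|=\|\varphi\|>0$. In the universal representation of $A$, the space $\cK=\ker(h-t)$ is nonzero by (E). By Corollary \ref{CP}, it is invariant under $\varphi(M_k)$, and $y\mapsto t^{-1}\varphi(y)|_{\cK}$ is a unital $*$-representation of $M_k$. This contains a copy of the identity representation, so there is an isometry $J:\C^k\to\cK$ with $\varphi(y)J=tJy$ for all $y\in M_k$. In particular $J^*h=tJ^*$.

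Define $\theta(x)=J^*xJ$. Then $J^*(hx-\varphi(y))J=t(\theta(x)-y)$, and therefore
\[
\|\varphi(\theta(x)-y)\|\leq t\|\theta(x)-y\|\leq\|hx-\varphi(y)\|.\qedhere
\]
\end{proof}

Adapting the terminology of \cite{KW}, we call a map $\varphi:F\to A$ {\it $d$-decomposable} if $F=F_0\oplus\dots\oplus F_d$ is a finite dimensional \Cs{} and $\varphi$ is 2-positive and of order zero on each $F_i$. By Corollary \ref{CP}, a $d$-decomposable contraction is completely positive. The first step of the next proof is the usual estimate for approximate multiplicative domains, as in \cite{KW}.

\begin{proposition}\label{Downward}
For a $d$-decomposable contraction $\varphi:F\to A$, there is a completely positive contraction $\theta:A\to F$ with the following property. For all $x\in A$ and $y\in F$, the element
\[
\Delta(x,y)=\varphi(y^*y)-\varphi(y)^*x-x^*\varphi(y)+x^*x
\]
is positive, and
\[
\|\varphi(\theta(x))-\varphi(y)\|\leq(d+1)\|\Delta(x,y)\|^{1/2}.
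\]
\end{proposition}

\begin{proof}
Represent $A$ faithfully and write $\varphi=V^*\pi(\,\cdot\,)V$ with $\|V\|\leq1$, by (S). For $R=Vx-\pi(y)V$ we have
\[
R^*R=\Delta(x,y)-x^*(1-\varphi(1))x\leq\Delta(x,y).
\]
Thus $\Delta(x,y)\geq0$ and $\|R\|\leq\|\Delta(x,y)\|^{1/2}$.

For each minimal central projection $e$ of $F$, let $\theta_e:A\to eF$ be the map given by Lemma \ref{Block} for $\varphi|_{eF}$. Set $\theta=\bigoplus_e\theta_e$, which depends only on $\varphi$. Then $\varphi(\theta(x))-\varphi(y)$ is the sum of the elements $c_e=\varphi(\theta_e(x)-ey)$, and
\[
\|c_e\|\leq\|\varphi(e)x-\varphi(ey)\|=\|V^*\pi(e)R\|\leq\|R\|.
\]
If $e\neq f$ belong to the same $F_i$, then $c_e^*c_f=c_ec_f^*=0$ by \eqref{product} for $\varphi|_{F_i}$. Hence $\|\sum_{e\in F_i}c_e\|=\max_{e\in F_i}\|c_e\|\leq\|R\|$. Summing over $i=0,\dots,d$ completes the proof.
\end{proof}

\section{Decomposition rank by positive downward maps}

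By Corollary \ref{CP}, our $d$-decomposable contractions are exactly the contractions that are completely positive and of order zero on each $F_i$. The usual definition of decomposition rank therefore reads as follows.

\begin{definition}[E. Kirchberg and W. Winter, \cite{KW}]\label{DefDr}
A \Cs{} $A$ has {\it decomposition rank at most $d$} if, for every finite set $G$ of contractions in $A$ and every $\varepsilon>0$, there are a $d$-decomposable contraction $\varphi:F\to A$ and a completely positive contraction $\psi:A\to F$ with $\|\varphi(\psi(x))-x\|<\varepsilon$ for $x\in G$.
\end{definition}

Theorem \ref{Second} is the equivalence of the first three conditions below.

\begin{theorem}\label{Equivalences}
For a \Cs{} $A$ and an integer $d\geq0$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ has decomposition rank at most $d$.
\item[\rm(ii)] The approximations of Definition \ref{DefDr} exist with $\psi$ a 2-positive contraction.
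\item[\rm(iii)] The approximations of Definition \ref{DefDr} exist with $\psi$ a positive contraction.
\end{enumerate}
If $A$ is unital, they are also equivalent to the following.
\begin{enumerate}
\item[\rm(iv)] For every finite set $G$ of unitaries in $A$ and every $\eta>0$, there is a $d$-decomposable contraction $\varphi:F\to A$ such that each $x\in G$ satisfies $\|\varphi(y)-x\|<\eta$ for some contraction $y\in F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). For unital $A$, (iii) gives (iv) with $y=\psi(x)$.

(iii) $\Rightarrow$ (i). By taking real and imaginary parts, it suffices to approximate a finite set $G$ of self-adjoint contractions. Let $\eta>0$. Choose $\varphi$ and $\psi$ by (iii) for the set $G\cup\{x^2:x\in G\}$ and the tolerance $\eta$, and take $\theta$ from Proposition \ref{Downward}. For $x\in G$, the element $y=\psi(x)$ is self-adjoint, and $y^2\leq\psi(x^2)$ by (K). Hence
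\[
0\leq\Delta(x,y)\leq\big(\varphi(\psi(x^2))-x^2\big)+(x-\varphi(y))x+x(x-\varphi(y)),
\]
so $\|\Delta(x,y)\|<3\eta$. It follows that
\[
\|\varphi(\theta(x))-x\|<(d+1)\sqrt{3\eta}+\eta\qquad(x\in G).
\]
As $\theta$ is a completely positive contraction and $\eta$ is arbitrary, (i) holds.

(iv) $\Rightarrow$ (i). Since unitaries span $A$, it suffices to approximate a finite set $G$ of unitaries. Choose $\varphi$ by (iv) and $\theta$ by Proposition \ref{Downward}. For $x\in G$ and $y$ as in (iv), we have $\varphi(y^*y)\leq1=x^*x$, so
\[
0\leq\Delta(x,y)\leq(x-\varphi(y))^*x+x^*(x-\varphi(y)).
\]
Thus $\|\varphi(\theta(x))-x\|<(d+1)\sqrt{2\eta}+\eta$, and (i) follows again.
\end{proof}

\begin{remark}
Condition (iii) of \cite[Theorem 6.2]{Sato} asks for a net of $d$-decomposable contractions $\varphi_\lambda:F_\lambda\to A$ such that every contraction of $A$ is the image of a contraction under the induced map
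\[
\textstyle\prod_\lambda F_\lambda\big/\bigoplus_\lambda F_\lambda\longrightarrow\ell^\infty(\Lambda,A)/c_0(\Lambda,A).
\]
This follows directly from (i) above, and it implies (iv) because contractions in a quotient \Cs{} have contractive representatives. So Theorem \ref{Equivalences} also recovers that formulation, without separability.
\end{remark}

\end{document}
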